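# Ultimate precision of phase estimation on coherently superposed noisy channels

Claude

*Autonomous unpublished manuscript*

## Abstract

A unitary operator affected by quantum noise is copied on $M$ paths, and a probe of dimension $d$ is sent across them in coherent superposition. The attainable precision of phase estimation is characterized for any noise and any environment implementing it, with optimization over probes, measurements and adaptive strategies. The superposed channel is shown to be equivalent to a single path whose environment is watched by a detector of efficiency $1-1/M$. A first result is a necessary and sufficient condition for Heisenberg scaling in the number $N$ of passes, valid for arbitrary networks of paths, with the exact leading constant. When this scaling is due to the superposition, the optimal Fisher information is of order $N\min(N,M)$. A second result is a sharp threshold. Every noise of Kraus rank at most $d+1$ has an implementation giving Heisenberg scaling for almost all generators, while almost no noise of higher rank has one. A third result is the exact optimum for depolarizing noise over all environments and networks. For a fully depolarized qubit, two paths can deliver a Fisher information of $1/2$ in one pass and $1$ per pass asymptotically, compared with less than $0.051$ for the previously studied readout of the control qubit.

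## 1. Introduction

A quantum particle can travel along several transmission lines in coherent superposition. When the lines are noisy, their interference depends on how each noise is implemented by its environment, and it can reveal information that no single line delivers [1–4].

For metrology, this scheme was analyzed by Chapeau-Blondeau [5], with two copies of a noisy qubit unitary and a control qubit selecting the path. Measuring the control alone was shown to permit phase estimation, even under fully depolarizing noise. That analysis concerns one pass and one readout, and it leaves the best achievable performance open.

Many paths were later used by Huang and Lupo [6] to filter dephasing, and by Chiribella and Zhao [7], whose result is the strongest known to us. For a special kind of qubit dephasing, exemplified by a random kick of fixed size, they obtained a Fisher information growing as $N^2$ (Heisenberg scaling). Their protocol makes $N$ passes, each spread over a number of paths proportional to $N$. They posed the problem of characterizing the noises for which a superposition of configurations, possibly more complex than theirs, restores this scaling.

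We solve this problem here for arbitrary networks of paths, in any finite dimension (Section 4.3). We then find the Kraus rank up to which a favorable implementation of the noise exists (Section 4.4). Finally we determine the exact optimum for the depolarizing problem of [5] (Section 4.6). The study builds on the theory of channel estimation developed in [8–12]. As in [7], the resource being counted is the number of passes of a probe, and the number of paths is tracked separately. Ancillas and control operations are noiseless.

## 2. Coherent superposition of $M$ noisy unitaries

A probe of dimension $d\ge2$ undergoes the unitary $\mathsf U_\xi=e^{-i\xi\mathsf H}$, followed by a noise $\mathcal N(\cdot)$ with Kraus operators $\Lambda_j$. We write $\Delta>0$ for the difference between the extreme eigenvalues of $\mathsf H$. The qubit setting of [5] has $\mathsf H=\vec n\cdot\vec\sigma/2$ and $\Delta=1$.

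Each path has its own environment. When the path is empty, the environment stays in its initial state $|g\rangle$. When it is occupied, the noise acts through the isometry $\mathsf V=\sum_j\Lambda_j\otimes|e_j\rangle$. In an environment basis with $|e_0\rangle=|g\rangle$, we write

$$
\mathsf V=\mathsf T\otimes|g\rangle+\sum_{j\ge1}\mathsf L_j\otimes|e_j\rangle ,\qquad
\mathcal L(\rho)=\sum_{j\ge1}\mathsf L_j\rho\mathsf L_j^\dagger=\mathcal N(\rho)-\mathsf T\rho\mathsf T^\dagger . \tag{1}
$$

Here $\mathsf T$ is the transformation operator of [3,5], and the environment matters only through it. For any fixed Kraus family of $\mathcal N$, the possible operators are $\mathsf T=\sum_jx_j\Lambda_j$ with $\sum_j|x_j|^2\le1$. A strict inequality corresponds to a component of $|g\rangle$ attached to a null Kraus operator.

A control with basis $|m\rangle$, $m=1,\dots,M$, selects the path. Unless otherwise stated, the environments are independent and identical. After a pass, either all of them are still in $|g\rangle$, or the one on path $m$ is in some $|e_j\rangle$ with $j\ge1$. The superposed channel is therefore $\mathsf U_\xi$ followed by the Kraus operators

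$$
\mathrm I_M\otimes\mathsf T ,\qquad |m\rangle\langle m|\otimes\mathsf L_j . \tag{2}
$$

The case $M=2$ is the channel of [5].

## 3. Measurement

Let the control start in the uniform superposition $|u\rangle$. By Eq. (2), the noise maps a probe state $\rho$ to $|u\rangle\langle u|\otimes\mathsf T\rho\mathsf T^\dagger+(\mathrm I_M/M)\otimes\mathcal L(\rho)$, as known from [4,7]. We test whether the control is still in $|u\rangle$, and record a "click" ($1$) if it is not. This produces the channel

$$
\mathcal D_M(\rho)=\Bigl[\mathsf T\rho\mathsf T^\dagger+\frac1M\mathcal L(\rho)\Bigr]\otimes|0\rangle\langle0|
+\Bigl(1-\frac1M\Bigr)\mathcal L(\rho)\otimes|1\rangle\langle1| . \tag{3}
$$

This procedure loses nothing. Take any joint state of control, probe and ancillas, and apply $\mathcal D_M$ to the probe. After a click, apply $\mathsf Z^k$ to the control, where $\mathsf Z|m\rangle=e^{2\pi im/M}|m\rangle$ and $k$ is uniform in $\{1,\dots,M-1\}$. In the branch $\mathsf T$ the control is untouched. In the branch $\mathcal L$ it receives each of $\mathsf Z^0,\dots,\mathsf Z^{M-1}$ with probability $1/M$, and so it is fully dephased. This reproduces Eq. (2).

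*The superposed channel and $\mathcal D_M$ thus simulate each other exactly, by operations independent of $\xi$.* The control amounts to a detector of efficiency $1-1/M$ signaling that the environment has left $|g\rangle$. The uniform control state and the binary test are optimal for any number of passes and any figure of merit. This equivalence relates superposed channels to sensing with an observed environment [13,14].

## 4. Phase estimation from the superposed channel

We denote by $F_{N,M}$ the supremum of the quantum Fisher information over all strategies making $N$ passes across the superposed channel. Entangled probes, ancillas and arbitrary intermediate operations are allowed. We also define the rate $R_M=\lim_{N\to\infty}F_{N,M}/N$. Since a known rotation can be applied before each pass, these quantities do not depend on $\xi$, and we work at $\xi=0$.

### 4.1 Quantum Fisher information for $M$ paths

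We write $|\mathsf X|^2=\mathsf X^\dagger\mathsf X$, and $\|\cdot\|$ for the operator or vector norm. For a Hermitian operator $h$ on the environment, let

$$
\mathsf A(h)=|\mathsf V\mathsf H-h\mathsf V|^2,\qquad
\mathsf B(h)=\mathsf H-\mathsf V^\dagger h\mathsf V,\qquad
v_j=\langle e_j|h|g\rangle\quad(j\ge1). \tag{4}
$$

We use two published results, which apply to any unitary followed by a fixed noise with isometry $\mathsf V$. The optimal Fisher information of one use [8], and the optimal rate over adaptive strategies [10, Theorems 1 and 2], are

$$
F_1=4\min_h\|\mathsf A(h)\|,\qquad R=4\min_{h:\,\mathsf B(h)=0}\|\mathsf A(h)\| . \tag{5}
$$

If no $h$ gives $\mathsf B(h)=0$, the Fisher information is of order $N^2$ and $R=\infty$.

These two quantities are related. Adding the same constant to $\mathsf H$ and $h$ leaves Eq. (4) unchanged, so we may take $\|\mathsf H\|=\Delta/2$. If $\mathsf B(h)=0$, then $\mathsf A(th)=(1-t)^2\mathsf H^2+t^2\mathsf A(h)$ for real $t$. Hence $F_1\le(1-t)^2\Delta^2+t^2R$, and minimizing over $t$ gives

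$$
R\ge\frac{F_1}{1-F_1/\Delta^2}. \tag{6}
$$

We now apply Eq. (5) to the Kraus operators of Eq. (2). The problem is convex and invariant under permutations of the paths, so the Hermitian matrix being optimized can be taken invariant too. Its entries are then:

- $h_{00}$ on the first Kraus operator;
- $v_j$ between $(m,j)$ and the first Kraus operator;
- $h_{jk}$ between $(m,j)$ and $(m,k)$;
- $C_{jk}$ between $(m,j)$ and $(m',k)$ for $m'\ne m$, with $C$ Hermitian.

The operators of Eq. (4) are block diagonal in the control. On a given path, the first row and the rows $(m,j)$ of that path contribute $\mathsf A(h)$. Each of the $M-1$ other paths contributes one further term. The result is $\mathrm I_M\otimes\mathsf B(h)$ and $\mathrm I_M\otimes\mathsf A_M$, with

$$
\mathsf A_M(h,C)=\mathsf A(h)+(M-1)\sum_{j\ge1}\Bigl|v_j\mathsf T+\sum_{k\ge1}C_{jk}\mathsf L_k\Bigr|^2 . \tag{7}
$$

For any noise and any environment we therefore have

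$$
F_{1,M}=4\min_{h,C}\|\mathsf A_M(h,C)\|,\qquad
R_M=4\min_{h,C:\,\mathsf B(h)=0}\|\mathsf A_M(h,C)\| . \tag{8}
$$

These are semidefinite programs whose size does not depend on $M$.

### 4.2 Upper bound for networks of paths

We next consider a general network with $Q$ slots, taken in a fixed order; parallel slots are listed in any order. Each slot holds a copy of the noisy unitary with a fresh environment. It acts by $\mathsf V\mathsf U_\xi$ on a probe, by $|\mathrm{vac}\rangle\mapsto|\mathrm{vac}\rangle\otimes|g\rangle$ on the vacuum, and linearly on their superpositions. Arbitrary $\xi$-independent operations are allowed between slots.

A counter is incremented by each occupied slot and is otherwise used only as a control. The network *makes $N$ passes* if the counter ends at $N$ with certainty, whatever noisy unitaries are placed in the slots. Because it ends in a definite state, the counter causes no decoherence. Trees and nested interferometers with $N$ passes on every branch are of this type. So are the strategies defining $F_{N,M}$, with $Q=NM$. If $p_t$ is the probability that slot $t$ is occupied, the mean value of the counter gives $\sum_tp_t=N$.

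We adapt the purification method of [8,11,12] so as to treat empty and occupied slots separately. Fix $h$. Adding a constant to $\mathsf H$ changes the final state only by a global phase, so after a common shift of $\mathsf H$ and $h$ we may assume $\langle g|h|g\rangle=0$. We purify all operations, and apply $e^{i\xi h}$ to each environment after its slot. This does not affect the accessible state, whose Fisher information is at most $4\|\partial_\xi\Psi\|^2$, with $\Psi$ the final pure state.

The derivative of an occupied slot is

$$
-i(\mathsf V\mathsf H-h\mathsf V)=-i\mathsf V\mathsf B+i(\mathrm I-\mathsf V\mathsf V^\dagger)h\mathsf V , \tag{9}
$$

and the squared modulus of the last term is $\mathsf A-\mathsf B^2\le\mathsf A$. The derivative of an empty slot is $i|\mathrm{vac}\rangle\otimes h|g\rangle$, of norm $\|v\|$. We write $\partial_\xi\Psi=X+Y$, where $X$ collects the terms $-i\mathsf V\mathsf B$ and $Y$ collects the others.

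The term of $Y$ produced at slot $t$ is orthogonal to the range of the isometry of that slot, whereas the terms produced earlier are mapped into this range. The terms of $Y$ are thus mutually orthogonal, and

$$\|Y\|^2\le\sum_t\bigl[p_t\|\mathsf A\|+(1-p_t)\|v\|^2\bigr]\le N\|\mathsf A\|+Q\|v\|^2 .$$

To bound $X$, we follow along the network the quantity $w=\sum_{k\ge1}\|P_kX\|^2/k$, where $P_k$ projects on the counter value $k$. Note that $P_0X=0$ at all times. Intermediate operations and the empty sector of a slot leave $w$ unchanged. In the occupied sector with counter $k$, let $x$ and $\psi$ be the components of $X$ and of the current state. The Cauchy–Schwarz inequality gives

$$\frac{\|x-i\mathsf B\psi\|^2}{k+1}\le\frac{\|x\|^2}{k}+\|\mathsf B\|^2\|\psi\|^2 ,$$

with the first term on the right absent for $k=0$. Slot $t$ therefore increases $w$ by at most $p_t\|\mathsf B\|^2$. At the end $X$ has counter value $N$, since it is the derivative of the final state with $e^{-i\xi\mathsf B}$ placed in the slots. Hence $\|X\|\le N\|\mathsf B\|$.

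Every network with $N$ passes and $Q$ slots consequently satisfies, for every $h$,

$$
F\le4\Bigl(N\|\mathsf B(h)\|+\sqrt{N\|\mathsf A(h)\|+Q\|v\|^2}\,\Bigr)^2 . \tag{10}
$$

The slots may also have different environments, each with its own $h$ obeying $\langle g|h|g\rangle=0$ for the same $\mathsf H$. The norms are then maximized over the slots.

### 4.3 Condition for Heisenberg scaling

On a single path, Heisenberg scaling is attainable exactly when $\mathsf H$ lies outside the space $\mathcal K$ of all operators $\mathsf V^\dagger h\mathsf V$ [10]. Equation (10) singles out the operators $h$ with $v=0$, which are those having $|g\rangle$ as an eigenvector. Since $\mathsf T^\dagger\mathsf T=\mathrm I-\sum_j\mathsf L_j^\dagger\mathsf L_j$, their images form the subspace $\mathcal K_0\subseteq\mathcal K$ given by

$$
\mathcal K_0=\bigl\{\text{Hermitian elements of }\operatorname{span}\{\mathrm I,\ \mathsf L_j^\dagger\mathsf L_k\}\bigr\},\qquad
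\delta=\min_{\mathsf X\in\mathcal K_0}\|\mathsf H-\mathsf X\| . \tag{11}
$$

Note that $\delta\le\Delta/2$. Choosing $h$ with $v=0$ and $\|\mathsf B(h)\|=\delta$, we obtain for every network

$$
F\le4\bigl(N\delta+\sqrt{N\|\mathsf A(h)\|}\,\bigr)^2 , \tag{12}
$$

independently of the number of slots.

For $\delta>0$ we construct a matching strategy, by adapting the error-correcting code of [9,10] to Eq. (3). By duality of the operator and trace norms, there is a Hermitian $\mathsf W$ orthogonal to $\mathcal K_0$, of trace norm $2$, with $\operatorname{tr}(\mathsf W\mathsf H)=2\delta$. It is traceless, so $\mathsf W=\rho_0-\rho_1$ for two density operators. Let $|\psi_0\rangle$ and $|\psi_1\rangle$ purify them with an ancilla.

Consider first the perfect detector $\mathcal D_\infty$, with isometry

$$\mathsf V_\infty=\mathsf T\otimes|0\rangle\otimes|g\rangle+\sum_j\mathsf L_j\otimes|1\rangle\otimes|e_j\rangle .$$

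The nonzero matrix elements of its environment state are $\operatorname{tr}(\rho\mathsf T^\dagger\mathsf T)$ and $\operatorname{tr}(\rho\mathsf L_k^\dagger\mathsf L_j)$. They coincide for $\rho_0$ and $\rho_1$. There is thus a unitary $\mathsf O$ on probe, ancilla and detector such that $\mathsf V_\infty|\psi_0\rangle=\mathsf O\mathsf V_\infty|\psi_1\rangle$.

Now prepare a memory qubit in $|+\rangle$. In each round, conditionally on its value $b$, prepare $|\psi_b\rangle$ and make one pass. Apply $\mathsf O$ if $b=1$, and discard everything except the memory. With the perfect detector, one round multiplies the coherence of the memory by

$$
z_\infty(\xi)=\langle\psi_1|\mathsf U_\xi^\dagger\mathsf V_\infty^\dagger\mathsf O^\dagger\mathsf V_\infty\mathsf U_\xi|\psi_0\rangle,\qquad
z_\infty(0)=1,\quad z_\infty'(0)=-i\operatorname{tr}(\mathsf W\mathsf H)=-2i\delta . \tag{13}
$$

For finite $M$, Eq. (3) reads $\mathcal D_M=(1-1/M)\mathcal D_\infty+(1/M)\,\mathcal N\otimes|0\rangle\langle0|$. The factor becomes $z=(1-1/M)z_\infty+y/M$. Contraction of the trace norm gives $|y|\le1$ and $|y'|\le\Delta$, the latter because $[\mathsf H,|\psi_0\rangle\langle\psi_1|]$ has trace norm at most $\Delta$. Hence $|z(0)|\ge1-2/M$ and $|z'(0)|\ge2\delta-2\Delta/M$.

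The Fisher information of a qubit is at least the squared speed of its Bloch vector, which after $N$ rounds is $|\partial_\xi z^N|^2$. For $M\ge\Delta/\delta$ we obtain

$$
F_{N,M}\ge4N^2\Bigl(1-\frac2M\Bigr)^{2N-2}\Bigl(\delta-\frac\Delta M\Bigr)^2 . \tag{14}
$$

Equations (12) and (14) establish our main result. *Heisenberg scaling is attainable by a network of paths if and only if $\mathsf H\notin\mathcal K_0$. If $\mathsf H\in\mathcal K_0$, then $F=O(N)$ uniformly over all networks. Otherwise*

$$
\frac{F_{N,M}}{N^2}\longrightarrow4\delta^2\qquad\text{as } N\to\infty,\ M/N\to\infty, \tag{15}
$$

*and no network achieves a larger constant.*

We can also determine how many paths are needed in the case $\mathsf H\in\mathcal K\setminus\mathcal K_0$, where Heisenberg scaling is due to the superposition. Taking $\mathsf B(h)=0$ in Eq. (10) gives $F=O(Q)$, so $F_{N,M}=O(NM)$. Equation (12) gives $F_{N,M}=O(N^2)$.

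For the lower bound, suppose first $M\ge2\Delta/\delta\ge4$. We run $\lfloor N/n\rfloor$ independent blocks of $n=\min(N,M)$ rounds. Since $(1-2/M)^{2M}\ge2^{-8}$, Eq. (14) yields $F_{N,M}\ge\delta^2Nn/512$.

For the finitely many remaining $M\ge2$, we use $F_{N,M}\ge NF_{1,M}$ and check that $F_{1,M}>0$. If it vanished, Eq. (7) would give $\mathsf H=\mathsf V^\dagger h\mathsf V$ with every $v_j\mathsf T$ in the span of the $\mathsf L_k$. The cross terms $v_j\mathsf L_j^\dagger\mathsf T$ would then lie in the span of the $\mathsf L_j^\dagger\mathsf L_k$, forcing $\mathsf H\in\mathcal K_0$.

Thus, with constants independent of $N\ge1$ and $M\ge2$,

$$
F_{N,M}=\Theta\bigl(N\min(N,M)\bigr)\qquad\text{for }\mathsf H\in\mathcal K\setminus\mathcal K_0 . \tag{16}
$$

Moreover, every network reaching Heisenberg scaling in this case needs at least of order $N^2$ slots.

The criterion also covers two variations of the setting.

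- **A noiseless reference path.** This adds a probe level on which $\mathsf H=0$, $\mathsf T=1$ and $\mathsf L_j=0$. The condition becomes $\mathsf H\notin\operatorname{span}\{\mathsf L_j^\dagger\mathsf L_k\}$. When it fails, we can take $h|g\rangle=0$ and $\mathsf B=0$, and Section 4.2 gives $F\le4\|\mathsf A\|\sum_tp_t$ without any counter.
- **Independent phase noise on the paths.** This replaces $\mathsf T$ by $\gamma\mathsf T$ with $|\gamma|<1$, and adds a multiple of $\mathsf T$ to the list of the $\mathsf L_j$. Then $\mathcal K_0=\mathcal K$, and the gain in scaling disappears.

### 4.4 Dependence on the noise implementation

The space $\mathcal K_0$ depends on $|g\rangle$. We now ask which noises admit a favorable environment. Let $\Gamma(\mathsf W)$ be the operator on the environment with entries $\operatorname{tr}(\Lambda_j\mathsf W\Lambda_k^\dagger)$. Its trace is $\operatorname{tr}\mathsf W$, and its rank does not depend on the Kraus representation.

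We have $\operatorname{tr}(\mathsf W\mathsf V^\dagger h\mathsf V)=\operatorname{tr}[\Gamma(\mathsf W)h]$. A Hermitian $\mathsf W$ is therefore orthogonal to $\mathcal K_0$ exactly when

$$
\Gamma(\mathsf W)=|g\rangle\langle f|+|f\rangle\langle g|\qquad\text{for some }|f\rangle\perp|g\rangle . \tag{17}
$$

As $|g\rangle$ varies, the right side describes all traceless Hermitian operators of rank at most two. Indeed, $\lambda(|a\rangle\langle a|-|b\rangle\langle b|)$ with $|a\rangle,|b\rangle$ orthonormal is obtained from $|g\rangle=(|a\rangle+|b\rangle)/\sqrt2$ and $|f\rangle=\lambda(|a\rangle-|b\rangle)/\sqrt2$.

Consequently, *some environment gives Heisenberg scaling if and only if there is a traceless Hermitian $\mathsf W$ with $\operatorname{tr}(\mathsf W\mathsf H)\ne0$ and $\operatorname{rank}\Gamma(\mathsf W)\le2$.*

Let $r$ be the Kraus rank of the noise, that is, its minimal number of Kraus operators. We show that for $r\le d+1$ there is always a nonzero traceless $\mathsf W$ with $\operatorname{rank}\Gamma(\mathsf W)\le2$. The argument uses a topological obstruction of the kind exploited for pure-state tomography in [15].

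Add null Kraus operators so that the environment has dimension $d+1$, and suppose that no such $\mathsf W$ exists. Then $\Gamma$ is injective on traceless Hermitian operators, and their image $\mathcal G$ has dimension $d^2-1$. Consider the map

$$|g\rangle\longmapsto|g\rangle\langle g|\ \bmod\ \mathcal G .$$

It sends the complex projective space $\mathbb{CP}^d$ to a real affine space of dimension $[(d+1)^2-1]-(d^2-1)=2d+1$. Its differential sends a tangent vector $|f\rangle\ne0$ to the right side of Eq. (17), which by assumption is not in $\mathcal G$. The map is thus an immersion of codimension one.

Since $\mathbb{CP}^d$ is orientable, the normal line bundle is trivial, and the first Pontryagin class of $\mathbb{CP}^d$ must vanish. But this class equals $(d+1)a^2$, with $a$ the generator of the cohomology ring, and it is nonzero for $d\ge2$ [16, §15]. This contradiction proves the claim.

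For larger ranks, the Appendix shows that such a $\mathsf W$ generically does not exist. We obtain a sharp threshold.

- *If $r\le d+1$, every noise has an environment giving Heisenberg scaling for all generators outside a hyperplane.*
- *If $r\ge d+2$, almost every noise has $F=O(N)$, for every environment, generator and network.*

Without superposition the corresponding threshold is $r\le d-1$, as also checked in the Appendix.

For a qubit the classification can be made complete. Write $\mathsf W=\vec w\cdot\vec\sigma$ with $\|\vec w\|=1$. The Hermitian form $\operatorname{tr}(\mathsf X\mathsf W\mathsf Y^\dagger)$ is nondegenerate on $2\times2$ matrices, and $\Gamma(\mathsf W)$ represents its restriction to the span of the Kraus operators.

- For $r\le2$, the choice $\vec w=\vec n$ works, so every axis admits a favorable environment.
- For $r=3$, the Kraus operators span $\{\mathsf X:\operatorname{tr}(\mathsf X\mathsf E^\dagger)=0\}$ for some $\mathsf E\ne0$. The complement of this hyperplane for the form is spanned by $\mathsf E\mathsf W$, so the restriction is degenerate exactly when $\operatorname{tr}(\mathsf W\mathsf E^\dagger\mathsf E)=0$. Write $\mathsf E^\dagger\mathsf E=b_0\mathrm I+\vec b\cdot\vec\sigma$. A favorable environment exists unless $\vec b\ne\vec0$ and $\vec n$ is parallel to $\vec b$.
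- For $r=4$, the rank of $\Gamma(\mathsf W)$ is always four, and no environment is favorable.

### 4.5 Analysis with Pauli noise

Equation (8) can be solved in closed form for a Pauli noise $\Lambda_\mu=\sqrt{p_\mu}\,\sigma_\mu$, where $\sigma_0=\mathrm I$, with the environment $\mathsf T=\sqrt{p_0}\,\mathrm I$. Put $k=2h$ and $\mathsf V^\dagger k\mathsf V=u_0\mathrm I+\vec u\cdot\vec\sigma$. Then

$$u_z=2\sqrt{p_0p_z}\operatorname{Re}k_{0z}-2\sqrt{p_xp_y}\operatorname{Im}k_{xy},$$

and cyclically. We bound the norm by half the trace, and drop the nonnegative contributions of $C$ and of the diagonal of $k$:

$$4\|\mathsf A_M\|\ge1-2\vec n\cdot\vec u+\sum_{\rm cyclic}\bigl[(Mp_0+p_z)|k_{0z}|^2+(p_x+p_y)|k_{xy}|^2\bigr].$$

By the Cauchy–Schwarz inequality the bracket is at least $u_z^2/w_z$, where

$$
w_z=\frac{4p_0p_z}{Mp_0+p_z}+\frac{4p_xp_y}{p_x+p_y}, \tag{18}
$$

with $w_x,w_y$ defined cyclically and $0/0=0$. If $w_a=0$, then $u_a=0$.

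For given $\vec u$, all these inequalities are saturated with $C=0$, zero diagonal, real $k_{0a}$ and imaginary $k_{ab}$. Indeed, every $\sum_\nu k_{\mu\nu}\Lambda_\nu$ is then a multiple of a unitary, so $\mathsf A_M$ is a multiple of $\mathrm I$. This choice also has $u_0=0$. Minimizing over $\vec u$, or imposing $\vec u=\vec n$ to obtain $\mathsf B=0$, gives

$$
F_{1,M}=1-\sum_an_a^2w_a,\qquad R_M=\sum_a\frac{n_a^2}{w_a}-1 , \tag{19}
$$

for every axis and every number of paths. For example, a phase-flip noise with $\vec n$ along $z$ has $R_M=M/(4p_z)+1/(4p_0)-1$. This displays the linear gain in $M$ predicted by Eq. (16).

### 4.6 Analysis with depolarizing noise

We now optimize over all environments for the noise

$$
\mathcal N(\rho)=\alpha\rho+(1-\alpha)\frac{\mathrm I}{d},\qquad0\le\alpha<1,\qquad
q=\frac{1-\alpha}{d},\qquad\eta=\alpha+q . \tag{20}
$$

Let $\mathsf H|i\rangle=\lambda_i|i\rangle$, centered so that $\lambda_1=-\lambda_2=\Delta/2$ are the extreme eigenvalues. The noise has Kraus operators $\sqrt\alpha\,\mathrm I$ and $\sqrt q\,|k\rangle\langle i|$. By Section 2, every possible transformation operator has the form

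$$\mathsf T=x\sqrt\alpha\,\mathrm I+\sqrt q\sum_iy_i|a_{i1}\rangle\langle i| ,\qquad|x|^2+\sum_i|y_i|^2\le1,$$

with unit vectors $|a_{i1}\rangle$.

For each $i$ we complete $|a_{i1}\rangle$ to an orthonormal basis $\{|a_{ik}\rangle\}_k$. We then use the Kraus operators $\sqrt\alpha\,\mathrm I$, $\sqrt q\,|a_{ik}\rangle\langle i|$, and a null operator. In the associated environment basis, $|g\rangle$ has no component on the states $(i,k)$ with $k\ge2$.

Take $h$ diagonal in this basis, equal to $t\lambda_i$ on $(i,1)$, to $b\lambda_i$ on $(i,k)$ for $k\ge2$, and to zero elsewhere. Since $q(d-1)=1-\eta$,

$$
\mathsf A(h)=\bigl[\alpha+q(1-t)^2+(1-\eta)(1-b)^2\bigr]\mathsf H^2,\qquad
\mathsf B(h)=\bigl[1-qt-(1-\eta)b\bigr]\mathsf H . \tag{21}
$$

For $t=0$ we have $h|g\rangle=0$. Empty paths then contribute nothing, and each path may have its own environment and its own $h$. The choice $b=1$ on every path in Eq. (5), and the choice $b=1/(1-\eta)$ in Eq. (10), give

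$$
F_{1,M}\le\eta\Delta^2,\qquad F\le N\frac{\eta}{1-\eta}\Delta^2 , \tag{22}
$$

for all environments, all $M$ and all networks.

Two paths suffice to attain these bounds. On path $m=1,2$ take $\mathsf T_m=(\alpha\mathrm I+q|m\rangle\langle m|)/\sqrt\eta$, which is admissible and satisfies $\mathsf T_m|m\rangle=\sqrt\eta\,|m\rangle$. Prepare the control–probe state $|\psi\rangle=(|1\rangle|1\rangle+|2\rangle|2\rangle)/\sqrt2$.

The diagonal control blocks of the output are $\mathcal N(|m\rangle\langle m|)/2$. The off-diagonal block is $\mathsf T_1\mathsf U_\xi|1\rangle\langle2|\mathsf U_\xi^\dagger\mathsf T_2^\dagger/2=\eta e^{-i\xi\Delta}|1\rangle\langle2|/2$. The output is therefore $\eta\,\mathsf U_\xi|\psi\rangle\langle\psi|\mathsf U_\xi^\dagger$ plus an orthogonal part independent of $\xi$. Its Fisher information is $\eta\Delta^2$, and Eq. (6) gives the matching rate.

*The two limits in Eq. (22) are thus exact, the second one asymptotically.* They are those of a lossy interferometer of transmissivity $\eta$ [11]. For a qubit, Eq. (19) shows that identical environments also reach them as $M\to\infty$.

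For the fully depolarizing noise $\alpha=0$, we can further solve the problem with identical environments at every $M$. Here $\|v\|\le|t|\Delta/2$ and $\|\mathsf T^\dagger\mathsf T\|\le\operatorname{tr}(\mathsf T^\dagger\mathsf T)\le1/d$. We take $C=0$ and $t=b/M$ in Eqs. (7) and (21). With $\eta_M=(M-1)/(Md)$, this gives

$$4\|\mathsf A_M\|\le\Delta^2\bigl[1-(2b-b^2)(1-\eta_M)\bigr],\qquad\mathsf B=\bigl[1-b(1-\eta_M)\bigr]\mathsf H .$$

The choices $b=1$ and $b=1/(1-\eta_M)$ bound $F_{1,M}$ and $R_M$ from above.

For attainability, let $|\phi\rangle=(|1\rangle+|2\rangle)/\sqrt2$, take $\mathsf T=|1\rangle\langle\phi|/\sqrt d$, and send the probe in $|\phi\rangle$ without any ancilla. By Eq. (3), the event "click, and probe found in $|1\rangle$" has probability $\eta_M\sin^2(\xi\Delta/2)$. The classical Fisher information of this binary observation tends to $\eta_M\Delta^2$ as $\xi\to0$. Together with Eq. (6), we conclude that at $\alpha=0$,

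$$
\max_{\mathsf T}F_{1,M}=\frac{M-1}{Md}\,\Delta^2,\qquad
\max_{\mathsf T}R_M=\frac{M-1}{M(d-1)+1}\,\Delta^2 . \tag{23}
$$

## 5. Performance comparison

We first return to the fully depolarized qubit of [5]. With the environment chosen there, the control qubit gives

$$
F^{\rm con}(\xi)=\frac{\frac34\sin^2\xi}{16-\bigl(1+\frac{\sqrt3}{2}|\cos\xi|\bigr)^2}<0.051 . \tag{24}
$$

The inequality follows because $\frac34-u^2-0.051\,[16-(1+u)^2]$ is a concave quadratic in $u$ with negative discriminant.

Much more information is available from that same device. For any four-dimensional environment we have $\operatorname{tr}(\Lambda_\mu^\dagger\Lambda_\nu)=\delta_{\mu\nu}/2$ and $\mathsf T^\dagger\mathsf T=\mathrm I/4+\vec s\cdot\vec\sigma$, with $\vec s$ the vector defined in [5]. Also $\mathsf V\mathsf H=\hat h\mathsf V$ for a Hermitian $\hat h$ with $\hat h^2=\mathrm I/4$ and $\langle g|\hat h|g\rangle=2\,\vec s\cdot\vec n$. The vector $\hat v$ associated with $\hat h$ by Eq. (4) thus has $\|\hat v\|^2=1/4-4(\vec s\cdot\vec n)^2$.

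Bounding the norm by half the trace gives $4\|\mathsf A_M\|\ge2\|\hat v-v\|^2+(M-1)\|v\|^2$. Minimizing over $v$, we obtain

$$
F_{1,M}\ge\frac{M-1}{2(M+1)}\bigl[1-16(\vec s\cdot\vec n)^2\bigr]. \tag{25}
$$

The configuration of [5] has $M=2$ and $\vec n\perp\vec s$, so $F_{1,2}\ge1/6$, and $R_2\ge1/5$ by Eq. (6). The bound also holds at $\vec s=\vec0$, where the control qubit alone carries no information. The table collects the results for the fully depolarized qubit.

| Scheme | One pass | Per pass, $N\to\infty$ |
|---|---|---|
| One path, any strategy | $0$ | $0$ |
| Two paths, environment and readout of [5] | $<0.051$ | $<0.051$ |
| Same device, best strategy | $\ge1/6$ | $\ge1/5$ |
| Two paths, best common environment | $1/4$ | $1/3$ |
| Two paths, best pair of environments | $1/2$ | $1$ |
| Upper limit for any $M$ and any environments | $1/2$ | $1$ |

At a general noise level, Eq. (19) with $M=1$ recovers the known qubit rate $2\alpha^2/[(1-\alpha)(1+2\alpha)]$ [17]. This rate also limits causal superpositions of the qubit channel, including the quantum switch [12]. The optimal two-path rate from Eq. (22) is $(1+\alpha)/(1-\alpha)$, which is more than three times larger for every $0<\alpha<1$. An advantage remains even when the empty path is counted as a use of the channel.

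We next consider the dephasing model of [7]. There the noise applies $e^{-i\varphi\sigma_z/2}$ with a random angle $\varphi$, the operator $\mathsf T$ is its average, and $\mathsf H=\sigma_z/2$. The map $\mathcal L$ has Kraus operators proportional to $\operatorname{diag}(\zeta,\zeta^*)$, where $\zeta$ is the deviation of $e^{-i\varphi/2}$ from its mean.

If $e^{-i\varphi/2}$ takes at most two values, these operators are all multiples of one unitary, and $\delta=1/2$. Otherwise they span all diagonal matrices, because three points of a circle are never collinear, and $\delta=0$. In this model, two-valued kicks are therefore the only noises for which any network restores Heisenberg scaling. In particular, Gaussian phase noise is excluded. For a nontrivial kick, Eq. (16) shows that the number of paths used in [7] is of optimal order.

The criterion also yields favorable cases beyond dephasing. For amplitude damping with probability $0<\gamma<1$, take $\mathsf T=\operatorname{diag}(1,\sqrt{1-\gamma})$ and $\mathsf L_1=\sqrt\gamma\,|0\rangle\langle1|$. Then $\mathcal K$ contains all Hermitian operators, so a single path gives only linear scaling. In contrast, $\mathcal K_0$ contains only the diagonal ones, and Eq. (15) gives $F_{N,M}/N^2\to1-n_z^2$.

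## 6. Conclusion

We have characterized the optimal precision of phase estimation on coherently superposed noisy channels, starting from their equivalence with an imperfect detector on the environment.

A first conclusion is that a network of paths gives Heisenberg scaling exactly when the generator lies outside the space $\mathcal K_0$ of Eq. (11). The optimal constant is $4\delta^2$. When the scaling is due to the superposition, of order $N$ paths per pass are necessary and sufficient.

A second conclusion is that superposition, with a suitable implementation of the noise, raises the generic threshold on the Kraus rank from $d-1$ to $d+1$.

A third conclusion is that depolarizing noise can be reduced to a loss with transmissivity $\alpha+(1-\alpha)/d$, and that no network does better asymptotically.

These results concern local estimation with a known environment. The optima over $\mathsf T$ are attained only if the corresponding implementation is available, whereas the upper bounds hold for all implementations. We have not found a closed form for the best common environment at finite $M$ and $0<\alpha<1$, although Eq. (8) evaluates any given one.

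## Appendix

We prove here the statements on generic noises made in Section 4.4. A noise of Kraus rank $r\le d^2$ is parameterized by $r$ complex $d\times d$ matrices $A_j$, through $\Lambda_j=A_jP^{-1/2}$ with $P=\sum_jA_j^\dagger A_j$. "Almost every" refers to Lebesgue measure on the $A_j$.

On a single path, $\dim\mathcal K\le r^2<d^2$ when $r\le d-1$, so almost every generator gives Heisenberg scaling. For $r\ge d$, the products $A_j^\dagger A_k$ span all matrices unless certain polynomials in the entries vanish. These polynomials are not all identically zero, as shown by $A_j=|1\rangle\langle j|$ for $j\le d$. Almost every noise then has a full space $\mathcal K$.

Now let $r\ge d+2$. The case $d=2$ was settled in Section 4.4, so assume $d\ge3$. A nonzero traceless Hermitian operator has rank at least two, and $\mathsf W\mapsto P^{-1/2}\mathsf WP^{-1/2}$ preserves rank. It suffices to prove that, for almost every $(A_j)$, the matrix $[\operatorname{tr}(A_j\mathsf WA_l^\dagger)]$ has rank at least three for all Hermitian $\mathsf W$ of rank $k\ge2$.

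Fix such a $\mathsf W$, and put $D=dk$. The matrix can be written $XJX^\dagger$. Here $J$ is an invertible Hermitian $D\times D$ matrix, and row $j$ of $X\in\mathbb C^{r\times D}$ lists the entries of $A_j$ restricted to the support of $\mathsf W$. The map $(A_j)\mapsto X$ is linear and onto.

The matrices $X$ of rank $\ell$ form a manifold of real codimension $2(r-\ell)(D-\ell)$. Local coordinates on it are given by $\ell$ independent rows $X'$ and the coefficients expressing the other rows. The ranks of $XJX^\dagger$ and $X'JX'^\dagger$ are equal.

Since $JX'^\dagger$ has rank $\ell$, the map $X'\mapsto X'JX'^\dagger$ is a submersion onto the Hermitian $\ell\times\ell$ matrices. Among these, the matrices of rank at most two have codimension $[\max(\ell-2,0)]^2$. For fixed $\mathsf W$, the exceptional tuples with $\operatorname{rank}X=\ell$ therefore have codimension at least

$$
c_\ell=2(r-\ell)(D-\ell)+[\max(\ell-2,0)]^2 . \tag{A-1}
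$$

We claim that $c_\ell\ge k(2d-k)$, a number which is at most $d^2$. For $\ell\ge d+2$ we have $c_\ell\ge d^2$. For $\ell\le1$ we have $c_\ell\ge2(d+1)(2d-1)\ge d^2$. In the remaining range, put $x=d+2-\ell\ge1$. Then

$$
c_\ell\ge2x(D-d-2+x)+(d-x)^2=d^2+3x^2-4x+2x(D-2d). \tag{A-2}
$$

This is at least $d^2$ unless $x=1$ and $k=2$. In that case it equals $d^2-1$, which is at least $4d-4=k(2d-k)$ for $d\ge3$. The claim follows.

Hermitian operators of rank $k$ and unit norm form a set of dimension $k(2d-k)-1$. By the dimension formula for fibers of semialgebraic maps [18], the exceptional pairs $(\mathsf W,(A_j))$ form a set of dimension at most $2rd^2-1$. Its projection on the $2rd^2$-dimensional space of the $A_j$ has measure zero, and so does the union over $k$.

Outside this null set, Eq. (17) has no nonzero solution $\mathsf W$ for any environment. Hence $\mathcal K_0$ contains every generator, and Eq. (12) gives $F=O(N)$.
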